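\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\usepackage{thm-restate}
\newcommand{\etal}{\textit{et al}.}
\newcommand{\no}[1]{\overline{#1}}
\newcommand{\Ge}[2]{[#1 \geq #2]}
\newcommand{\Le}[2]{[#1 \leq #2]}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\Tab}{Table}

\title{A short proof of the cubic lower bound for subtrajectory clustering under the continuous Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A route that is travelled many times appears in movement data as a cluster of similar subtrajectories. Gudmundsson and Wong (2022) proved that finding such a cluster under the continuous Fr\'echet distance is 3OV-hard, so that a strongly subcubic algorithm would refute SETH. Their proof rests on a long analysis of a free space diagram.

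We give a much shorter reduction from 3OV. One part of our trajectory winds around a square, and the other spells out a list of half-planes with eight normal directions. Correctness comes down to counting how often the first part can visit this list in order. The trajectory is planar and has integer coordinates with logarithmically many bits.
\end{abstract}

\section{Introduction}

A long record of the positions of a vehicle, an animal or an athlete usually repeats itself in places. Subtrajectory clustering is the task of finding these repetitions. It has been used, for example, to recover road maps~\cite{maps} and to analyse football matches~\cite{football}.

Buchin~\etal~\cite{BBGLL} formalised the task as the subtrajectory clustering (SC) problem. It asks for $m$ non-overlapping pieces of a trajectory, one of which has length at least~$\ell$ and is within Fr\'echet distance~$d$ of the others. For trajectories of complexity~$N$ and the continuous Fr\'echet distance, Gudmundsson and Wong~\cite{GW} gave an $O(N^3 \log^2 N)$ time algorithm. Their main technical result is an almost matching lower bound. By a reduction from the three orthogonal vectors problem (3OV), they showed that an $O(N^{3-\varepsilon})$ time algorithm would refute the Strong Exponential Time Hypothesis (SETH).

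That reduction is hard to verify. For vectors of length~$W$, it places vertices on $\Theta(W)$ rays, some of them by the intermediate value theorem. Its analysis goes through twelve families of paths and thirteen families of obstructions in the free space diagram, followed by a case analysis that locates the cluster.

In this paper we prove the same lower bound, also in the plane, by a new reduction. It has a single gadget, a lookup table, which is used twice. We need no free space diagram. YES instances are handled by naming four points in each lap around a square, and NO instances by six one-line inequalities. The proof is self-contained, and it produces instances with small integer coordinates. We do not revisit the algorithms of~\cite{GW}.

Section~\ref{sec:related} covers earlier work and Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:overview} explains the ideas and states the results, and Section~\ref{sec:lower} contains the proof.

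\subsection{Related work}
\label{sec:related}

The closest work is~\cite{GW}, which to our knowledge contains the only previous proof, and we owe several ideas to it. These are: matching a small curve against a large one that keeps returning to a hub; reading indices from the coarse and fine position of the reference subtrajectory; passing a value between consecutive subtrajectories through the non-overlap condition; staircases of obstacles; and padding to equalise lengths. Two changes make our proof short. First, the position of the reference selects all three vectors, not two of them. Every part of the construction must then accept, and the gadget of~\cite{GW} that counts paths to detect a good third vector disappears. Second, a coordinate of a vector is addressed by a numerical shift instead of by its own ray, so a constant number of directions is enough.

Letting a continuous displacement select the vectors of an orthogonal vectors instance is a known device. See Bringmann~\etal~\cite{BKN} for the Fr\'echet distance under translation, and Bringmann and Nusser~\cite{BN} for the Hausdorff distance. Treating Fr\'echet closeness as visiting discs in order goes back to the ordered stabbing of Guibas~\etal~\cite{GHMS}. SETH-based bounds for the Fr\'echet distance began with Bringmann~\cite{Bringmann}. Since~\cite{GW}, approximation algorithms have been found for SC on $c$-packed trajectories~\cite{GHRW}, and for the related problem of covering a trajectory by clusters~\cite{CD,HHO}.

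Several fine-grained hypotheses, SETH among them, were announced to be false in October 2026; see the account in~\cite{Chukhin}. We neither use nor assess these announcements. If they are correct, a statement ending in ``unless SETH fails'' holds vacuously, and its content lies in the reduction behind it. We therefore state the reduction, which is unconditional, as a theorem in its own right.

\section{Preliminaries}
\label{sec:prelim}

A trajectory $T$ of complexity $N$ is a polygonal curve with $N$ vertices. We parametrise it by arc length, so $T(s)$ is the point at \emph{position}~$s$, and $T[s,t]$ is the subtrajectory between positions $s$ and~$t$. Two curves are within continuous Fr\'echet distance~$d$ if they can be traversed simultaneously, continuously and without backtracking, while staying at Euclidean distance at most~$d$. In particular, if one curve passes through some points in order, then the other visits the discs of radius~$d$ around those points in the same order.

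\begin{problem}[SC]
The input is a trajectory $T$, an integer $m \geq 1$ and reals $\ell, d > 0$. The question is whether $T$ has $m$ subtrajectories, no two sharing more than one position, such that one of them, the \emph{reference}, has length at least $\ell$ and is within Fr\'echet distance $d$ of all the others.
\end{problem}

\begin{problem}[3OV]
The input consists of vectors $X_i, Y_j, Z_k \in \{0,1\}^W$ for $0 \leq i,j,k < n$. The question is whether some triple is \emph{orthogonal}, meaning that $X_i[h] \, Y_j[h] \, Z_k[h] = 0$ for all $1 \leq h \leq W$.
\end{problem}

\begin{fact}[\cite{Williams}, see also~\cite{VW}]
\label{fact:seth}
If 3OV can be solved in $O(n^{3-\varepsilon} W^{O(1)})$ time for some $\varepsilon > 0$, then SETH fails.
\end{fact}

To see this, split the variables of a CNF formula into thirds, and map each assignment of a third to the indicator vector of the clauses that it does not satisfy.

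\section{Technical Overview}
\label{sec:overview}

Our trajectory is a short \emph{track} followed by a \emph{star} of long spikes. The reference will lie in the star, and the other members of the cluster in the track.

\subsubsection*{Key Component 1: Replacing free space by half-planes}

The hub of the star is within distance $d$ of the whole track. The tip of a spike is about $d$ away, so near the track the disc around the tip is almost a half-plane. We call these half-planes \emph{letters}, so that the reference spells a word. Finding the other members of a cluster amounts to walking forward along the track and visiting the letters of this word in order, $m-1$ times over. Each reading of the word is a \emph{pass}.

The track winds around a square, whose sides have types $A,B,C,D$. The walker's position on a side acts as a counter. The letter $\Ge{S}{b}$ cuts off the beginning of each side of type $S$, and so raises the counter to~$b$. The letter $\Le{S}{a}$ cuts off the end, and so sends the walker to the next side if the counter exceeds~$a$. Neither affects the middle of the other sides. Moving a side slightly outwards or inwards adds a constant, its \emph{shift}, to the counter between these two operations.

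\subsubsection*{Key Component 2: A lookup table}

Let $S'$ be the type after $S$, and list the pairs $\Le{S}{c-1}\Ge{S'}{c+1}$ for the elements $c$ of a set $F$ of integers, largest first. If the two sides have shifts $\gamma$ and $-\gamma$, then a walker with integer counter $v$ on the first side can get through with counter $v$ on the second, unless $v + \gamma \in F$. In that case it is pushed to $v+1$. We store all the vectors $X_i$ in one such table $F_X$, and all the vectors $Y_j$ in another table $F_Y$. The vectors $Z_k$ determine the shifts $\alpha, -\alpha, \beta, -\beta$ of the four sides in each lap.

\subsubsection*{Key Component 3: Two passes per lap}

The spike on which the reference starts gives an index $i$, and the exact starting point gives a number $z = kn+j$. A lap normally takes two passes. The first pass loads $i$ on side $A$ and looks it up. If $i + \alpha \in F_X$, then the end of the reference pushes the walker to side $C$ and loads~$z$. The second pass looks up $z$. If also $z + \beta \in F_Y$, then the start of the third pass pushes the walker into the next lap with counter $i+1$ instead of $i$, and that lap is used up in a single pass. We choose the shifts so that this happens somewhere exactly when $X_i, Y_j, Z_k$ are not orthogonal. Asking for two passes per lap gives the following results.

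\begin{restatable}{theorem}{reduction}
\label{thm:reduction}
A 3OV instance can be transformed in $O(nW)$ time into an equivalent instance $(T,m,\ell,d)$ of SC under the continuous Fr\'echet distance. The trajectory $T$ is planar and has complexity $O(nW)$, and all numbers in the instance are integers of size polynomial in $nW$.
\end{restatable}

\begin{theorem}[Gudmundsson and Wong~\cite{GW}]
\label{thm:seth}
For every $\varepsilon > 0$, an $O(N^{3-\varepsilon})$ time algorithm for SC under the continuous Fr\'echet distance would refute SETH, even if it only handles planar trajectories.
\end{theorem}

\section{Lower bound}
\label{sec:lower}

This section is devoted to the reduction.

\reduction*

Section~\ref{sec:construction} defines the instance, and Sections~\ref{sec:halfplane} and~\ref{sec:length} record its geometric properties. The two directions of the equivalence are in Sections~\ref{sec:yes} and~\ref{sec:no}, and Section~\ref{sec:together} concludes.

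\subsection{Construction}
\label{sec:construction}

Set $K = (W+1)n^2$, $R = 3K$ and $d = 10^4 R^2$. Since $R \geq 6$, we have $60R \leq d/1000$.

\paragraph{Laps.}
Let
\[
F_X = \{hn^2 + i : X_i[h] = 1\}, \qquad F_Y = \{hn^2 + j : Y_j[h] = 1\}.
\]
A \emph{lap} is a pair of integers $(\alpha,\beta)$. For each $(k,h)$ with $Z_k[h]=1$ we create the two consecutive laps
\[
(hn^2,\ hn^2 - kn) \qquad \text{and} \qquad (hn^2 - 1,\ 0).
\]
Let $L \leq 2nW$ be the number of laps. For integers $0 \leq i < n$ and $0 \leq z < n^2$, the lap $(\alpha,\beta)$ \emph{rejects} $(i,z)$ if $i + \alpha \in F_X$ and $z + \beta \in F_Y$. The second lap of a pair never rejects, as every element of $F_Y$ is at least $n^2$. The first lap rejects exactly when $X_i[h]=1$ and $z = kn+j$ for some $j$ with $Y_j[h]=1$, because two numbers in $[0,n^2)$ cannot differ by a non-zero multiple of $n^2$. Hence, for $0 \leq i,j,k < n$,
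\begin{equation}
\label{eq:reject}
X_i, Y_j, Z_k \text{ are orthogonal} \iff \text{no lap rejects } (i,\, kn+j).
\end{equation}

\paragraph{The track.}
Let $e_A = (0,1)$, $e_B = (-1,0)$, $e_C = (0,-1)$ and $e_D = (1,0)$, and let $e^\perp$ be $e$ turned anticlockwise by a right angle. A \emph{side} of type $S \in \{A,B,C,D\}$ and shift $\gamma$ is a segment on the line $\ip{x}{e_S} = 13R + 13\gamma/24$, traversed in direction $e_S^\perp$.

The track starts at $(13R,-13R)$ with a side $D_0$ of type $D$ and shift $0$. For $r = 1, \ldots, L$, if lap $r$ is $(\alpha,\beta)$, the track continues with sides $A_r, B_r, C_r, D_r$ of shifts $\alpha, -\alpha, \beta, -\beta$. Consecutive sides meet where their lines cross, and $D_L$, which has shift $0$, ends at $(13R,13R)$. All shifts lie in $[-K,K]$. So the track lies in $[-14R,14R]^2$, and it is within distance $60R$ of the \emph{hub} $o = (-26R, 26R)$. See Figure~\ref{fig:track}.

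\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.12,>=stealth]
\draw[thick,->] (13,-13) -- (13,13);
\draw[thick,->] (13,13) -- (-13,13);
\draw[thick,->] (-13,13) -- (-13,-13);
\draw[thick,->] (-13,-13) -- (13,-13);
\node at (-4,10.3) {$A$};
\node at (-10.5,0) {$B$};
\node at (-4,-10.3) {$C$};
\node at (17,0) {$D$};
\draw[dashed] (6.75,15) -- (18,-12) node[right] {$\Le{D}{0}$};
\draw[dashed] (6.75,-15) -- (18,12) node[right] {$\Ge{D}{0}$};
\draw[dashed] (0.25,15) -- (14,-18) node[right] {$\no D$};
\draw[gray] (13,13) -- (-26,26) node[midway,above right,black] {link};
\fill (-26,26) circle (0.6);
\node at (-28,28.5) {$o$};
\draw[->] (-26,26) -- (-35.6,22);
\draw[->] (-26,26) -- (-30,16.4);
\node[left] at (-32,17) {opening blocks};
\draw[->] (-26,26) -- (-16.4,30);
\draw[->] (-26,26) -- (-22,35.6);
\node[right] at (-19,34.5) {closing blocks};
\end{tikzpicture}
\caption{One lap, the boundaries of three letters of type $D$, and the directions of the spikes in the blocks. Each letter is the half-plane containing the middle of the square.}
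\label{fig:track}
\end{figure}

For each type $S$, define two unit vectors and two affine functions:
\[
u_S^{\pm} = \tfrac{1}{13}\big(12 e_S \pm 5 e_S^\perp\big), \qquad
\In_S(x) = 12R - \ip{x}{u_S^-}, \qquad
\Out_S(x) = \ip{x}{u_S^+} - 12R.
\]
On a side of type $S$ and shift $\gamma$, writing $q = \ip{x}{e_S^\perp}$, we get
\begin{equation}
\label{eq:side}
\In_S(x) = \tfrac{5}{13} q - \tfrac{1}{2}\gamma, \qquad \Out_S(x) = \tfrac{5}{13} q + \tfrac{1}{2}\gamma .
\end{equation}
So both functions increase along the side, and $\Out_S = \In_S + \gamma$. A point of the side is \emph{central} if both values lie in $[0,K]$. The side covers the range $|q| \leq 12R$, so it contains a point for every pair of values in $[0,K]$ that satisfies $\Out_S = \In_S + \gamma$.

\paragraph{Letters.}
For $a,b \in [-6R,6R]$, the \emph{letters} of type $S$ are the half-planes
\[
\Ge{S}{b} = \{x : \In_S(x) \geq b\}, \qquad \Le{S}{a} = \{x : \Out_S(x) \leq a\}.
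\]
We abbreviate $\no A = \Le{A}{-6R}$, $\no B = \Le{B}{-6R}$, $\no C = \Ge{C}{6R}$ and $\no D = \Le{D}{-6R}$.

Each letter has the form $\{x : \ip{x}{u} \leq \kappa\}$, where $u$ is one of the eight vectors $u_S^\pm$ and $6R \leq \kappa \leq 18R$. Its \emph{tip} is the point
\[
o - \lambda u, \qquad \text{where } \lambda = d + \ip{o}{u} - \kappa - \tfrac15 .
\]
Note that $|\lambda - d| \leq 60R$. The \emph{spike} of the letter is the curve that runs from the hub to the tip and back. A point \emph{meets} the letter if it is within distance $d$ of the tip.

\paragraph{The star.}
Products of letters denote concatenation. Define
\begin{align*}
\Tab(S,S',F) &= \prod_{c \in F} \Le{S}{c-1}\,\Ge{S'}{c+1}, \quad \text{in decreasing order of } c, \\
M &= \Ge{C}{0}\ \Tab(C,D,F_Y)\ \Le{D}{n^2-1}\ \no B\ \no C\ \Tab(A,B,F_X)\ \no A .
\end{align*}
The \emph{star} consists of the spikes of the letters of the following word, in order:
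\[
\big(\no D\,\Ge{A}{n}\big) \cdots \big(\no D\,\Ge{A}{0}\big) \ \ M \ \ \big(\Le{B}{n}\,\no C\big) \cdots \big(\Le{B}{0}\,\no C\big).
\]
We call $\no D\,\Ge{A}{v}$ the \emph{opening block}~$v$, and $\Le{B}{v}\,\no C$ the \emph{closing block}~$v$. Between the two spikes of each block we insert a \emph{padding spike}, in the direction of the first of them, that brings the length of the block to exactly $5d$. Its far end is at distance $d/2 \pm 120R$ from the hub, so it is within distance $d$ of the whole track.

\paragraph{The instance.}
The trajectory $T$ consists of the track, a segment to the hub that we call the \emph{link}, and the star. For $0 \leq i < n$, let $s_i$ be the position $6R$ after the tip of $\no D$ in opening block $i+1$, and let $t_i$ be the position $6R$ before the tip of $\no C$ in closing block~$i$. The letters whose tips lie between $s_i$ and $t_i$ form the word
\[
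w_i = \Ge{A}{i+1}\ \no D\ \Ge{A}{i} \cdots \no D\ \Ge{A}{0}\ \ M\ \ \Le{B}{n}\ \no C \cdots \Le{B}{i+1}\ \no C\ \Le{B}{i}.
\]
Finally, set $\ell = t_0 - s_0$ and $m = 2L+1$.

\subsection{Half-plane property}
\label{sec:halfplane}

We first check that meeting a letter is nearly the same as lying in it.

\begin{lemma}
\label{lem:letters}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item A point that meets $\Ge{S}{b}$ has $\In_S \geq b - \frac15$. A point that meets $\Le{S}{a}$ has $\Out_S \leq a + \frac15$.
\item No point on a side of type $S$ meets $\no S$.
\item A central point on a side of type $S$ meets every letter of type $S$ that contains it, and every letter of the other three types.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a letter $\{x : \ip{x}{u} \leq \kappa\}$ with tip $p$. We have $\ip{p}{u} + d = \kappa + \frac15$, which gives (a). On a side, $|q| \leq 13R + 13K/24$. So by~\eqref{eq:side} both $|\In_S|$ and $|\Out_S|$ are at most $5R + K < 6R - \frac15$, and (b) follows from (a).

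For (c), we claim that any point $x$ of the track that lies in the letter also meets it. The component of $x - p$ along $u$ is between $0$ and $d - \frac15$. The perpendicular component equals that of $x - o$, so it has size at most $60R$. The claim follows from $(d - \frac15)^2 + (60R)^2 < d^2$.

Now let $x$ be central on a side of type $S$, so that $|q| \leq 13K/5$ by~\eqref{eq:side}. If the letter has another type, then $\ip{u}{e_S} \leq 5/13$ and $|\ip{u}{e_S^\perp}| \leq 12/13$. Hence $\ip{x}{u} \leq 5R + 5K/24 + 12K/5 < 6R \leq \kappa$, and $x$ lies in the letter.
\end{proof}

The next lemma will confine the other members of a cluster to the track.

\begin{lemma}
\label{lem:off}
Let $0 \leq i < n$. No point of the link meets $\no A$, no point of an opening block meets $\Le{B}{i}$, and no point of a closing block meets $\Ge{A}{i+1}$. Moreover, no point of $T$ meets all letters of $w_i$.
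\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:letters}(a) throughout. At the ends of the link, $\Out_A$ equals $-5R$ and $22R$, which proves the first claim. At the hub, $\Out_B = 2R$ and $\In_A = -2R$. Therefore no point of a spike in direction $-u$ meets $\Le{B}{i}$ if $\ip{u}{u_B^+} \leq 0$, and none meets $\Ge{A}{i+1}$ if $\ip{u}{u_A^-} \leq 0$. Here $13u_B^+ = (-12,-5)$ and $13u_A^- = (5,12)$.

In an opening block $13u$ is $(12,5)$ or $(5,12)$, so the first condition holds. In a closing block it is $(-12,-5)$ or $(-5,-12)$, so the second holds. Each of the other four vectors $u$ is perpendicular to $u_B^+$ or to $u_A^-$. Thus every point of the star fails to meet the first or the last letter of $w_i$. Every point of the track or the link fails to meet one of $\no A, \no B, \no C, \no D$, by Lemma~\ref{lem:letters}(b) and the first claim, and these four letters occur in $w_i$.
\end{proof}

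\subsection{Subtrajectory length property}
\label{sec:length}

\begin{lemma}
\label{lem:length}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item For every $i$ we have $t_i - s_i = \ell$. If $|\theta| \leq 6R$, then $T(s_i + \theta)$ is the tip of $\Le{D}{\theta}$ and $T(t_i + \theta)$ is the tip of $\Ge{C}{\theta}$.
\item For every subtrajectory $T[s,s+\ell]$ there is an $i$ such that $[s,s+\ell]$ contains the positions of all the tips of $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
All blocks have length $5d$, so lowering $i$ by one advances both $s_i$ and $t_i$ by $5d$. Moving a tip towards the hub increases $\kappa$ at unit rate. This proves (a).

The track has at most $8nW + 1 \leq 3R$ sides, each of length at most $28R$, so the track and the link have total length less than $d$. Hence $s_{n-1} < 5d/2$. Also, $T$ ends less than $5d/2$ after $t_0$. It follows that $|s - s_i| \leq 5d/2$ for some $i$, and then $|(s + \ell) - t_i| \leq 5d/2$ too. The first tip of $w_i$ comes at least $5d - 2(d + 60R) - 6R > 5d/2$ after $s_i$. By the same calculation, the last tip comes more than $5d/2$ before $t_i$. This proves (b).
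\end{proof}

\subsection{YES instances}
\label{sec:yes}

\begin{lemma}
\label{lem:yes}
If some triple $X_i, Y_j, Z_k$ is orthogonal, then $(T,m,\ell,d)$ is a YES instance.
\end{lemma}

\begin{proof}
Let $z = kn + j$, and take $T[s_i + z, t_i + z]$ as the reference. By Lemma~\ref{lem:length}(a) it has length $\ell$. Apart from padding, it consists of the spikes of the word
\[
w = \Le{D}{z}\ w_i\ \Ge{C}{z},
\]
except that it starts at the first tip and ends at the last.

Suppose that we assign to each letter of $w$ a point of the track that meets it, never moving backwards along the track. Then the subtrajectory from the first point to the last is within Fr\'echet distance $d$ of the reference. Indeed, let it wait at the assigned point during each spike, wait during padding, and advance only while the reference rests at the hub. The hub and the padding are within distance $d$ of the whole track. An assigned point is within distance $d$ of the hub and of the tip, hence of the whole spike. So it suffices to find $2L$ such passes, one after the other.

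Let lap $r$ be $(\alpha,\beta)$. Put $f = 1$ if $i + \alpha \in F_X$, and $f = 0$ otherwise. Choose a central point on each of $A_r, B_r, C_r, D_r$ as follows.
\[
\begin{array}{c|cccc}
 & p_A & p_B & p_C & p_D \\ \hline
\In & i & i + f + \alpha & z & z + \beta \\
\Out & i + \alpha & i + f & z + \beta & z
\end{array}
\]
Let $p_0$ be the central point on $D_{r-1}$ with $\Out_D = z$. For $r > 1$ this is the point $p_D$ of the previous lap. We give two passes that together lead from $p_0$ to $p_D$. By Lemma~\ref{lem:letters}(c), each point only needs to be checked against the letters of its own type.

\emph{First pass.} Use $p_0$ for $\Le{D}{z}\,\Ge{A}{i+1}$. Then use $p_A$ up to, but excluding, the first pair of $\Tab(A,B,F_X)$ with $c \leq i + \alpha$, or up to the end of that table if there is no such pair. The letters of type $A$ in this stretch are $\Ge{A}{v}$ with $v \leq i$, and $\Le{A}{c-1}$ with $c > i + \alpha$. Then use $p_B$ for all remaining letters but the last two. Those of type $B$ are $\Ge{B}{c+1}$ with $c + 1 \leq i + \alpha + f$, and $\Le{B}{v}$ with $v \geq i+1$. For the last two letters $\Le{B}{i}\,\Ge{C}{z}$, stay at $p_B$ if $f = 0$, and use $p_C$ if $f = 1$.

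\emph{Second pass, if $f = 0$.} No letter before $\no B$ has type $B$, and no letter after it has type $D$. So use $p_B$ before $\no B$, and $p_D$ from $\no B$ onwards.

\emph{Second pass, if $f = 1$.} By~\eqref{eq:reject} the lap does not reject $(i,z)$, so $z + \beta \notin F_Y$. Use $p_C$ up to, but excluding, the first pair of $\Tab(C,D,F_Y)$ with $c < z + \beta$, or up to the end of that table if there is no such pair. The letters of type $C$ in this stretch are $\Ge{C}{0}$, and $\Le{C}{c-1}$ with $c > z + \beta$. Use $p_D$ for the rest. The remaining letters of type $D$ are $\Ge{D}{c+1}$ with $c < z + \beta$, and $\Le{D}{n^2-1}$.

In every case the point lies in the listed letters. Over all laps we obtain $2L = m-1$ consecutive subtrajectories of the track, which form a cluster with the reference.
\end{proof}

\subsection{NO instances}
\label{sec:no}

Consider a walker that moves forward along $T$. It has \emph{reached} a side if it is on that side or beyond it. A \emph{barrier} for a side of type $S$ and shift $\gamma$ is either the letter $\no S$, or a pair of letters $\Ge{S}{b}\,\Le{S}{a}$ with $b + \gamma - a \geq \frac12$.

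\begin{lemma}
\label{lem:barrier}
If a walker has reached a side, and afterwards meets the letters of a barrier for that side in order, then it is beyond the side.
\end{lemma}

\begin{proof}
For $\no S$ this is Lemma~\ref{lem:letters}(b). If both letters of a pair were met on the side, then~\eqref{eq:side} and Lemma~\ref{lem:letters}(a) would give $\Out_S \geq b - \frac15 + \gamma > a + \frac15$ at the second meeting, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:no}
If no triple is orthogonal, then $(T,m,\ell,d)$ is a NO instance.
\end{lemma}

\begin{proof}
Suppose that there is a cluster, and that its reference starts at position $s$. The reference contains $T[s,s+\ell]$. Take $i$ from Lemma~\ref{lem:length}(b). Each of the other $2L$ members meets the letters of $w_i$ in order. By Lemma~\ref{lem:off} no member is a single point, so the members follow one another along $T$. Only closing blocks come after the reference, so by the same lemma no member lies there. Hence a walker on $T[0,s]$ can traverse the $2L$ other members one after another. We again call these traversals passes.

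\emph{Reading off $z$.} Let $\theta = s - s_i$, let $\zeta$ be the point of $[0,n^2-1]$ nearest to $\theta$, and let $z$ be an integer nearest to $\zeta$. We claim the following for any two consecutive passes.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The walker meets $\Ge{C}{\zeta}$ after $w_i$ in the first pass and before $\Tab(C,D,F_Y)$ in the second.
\item The walker meets $\Le{D}{\zeta}$ after $\Tab(C,D,F_Y)$ in the first pass and before $w_i$ in the second.
\end{enumerate}
If $\theta \geq 0$, the reference contains position $t_i + \zeta$, and Lemma~\ref{lem:length}(a) gives (i). Otherwise $\zeta = 0$, and $\Ge{C}{0}$ is the first letter of $M$. Likewise, if $\theta \leq n^2-1$, the reference contains position $s_i + \zeta$, which gives (ii). Otherwise $\zeta = n^2 - 1$, and $\Le{D}{n^2-1}$ follows the table in $M$.

\emph{Two passes use up a lap.} The word $w_i$ contains $\no D$ followed later by $\no A$, and $\no B$ followed by $\no C$. So in any two consecutive passes the walker meets $\no D, \no A, \no B, \no C$ in this order. By Lemma~\ref{lem:barrier}, if it has reached $D_r$ with $r < L$, then two passes later it has reached $D_{r+1}$.

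\emph{Three passes use up a rejecting pair of laps.} By~\eqref{eq:reject}, some lap $(\alpha,\beta)$ rejects $(i,z)$. Say that it is lap $r+1$, so that lap $r+2$ is $(\alpha-1,0)$. Let $c = i + \alpha \in F_X$ and $c' = z + \beta \in F_Y$. By the definition of $w_i$, together with (i) and (ii), in any three consecutive passes the walker meets the letters of the following table, in order from top to bottom.
\[
\begin{array}{llllc}
\text{side} & \text{shift } \gamma & \text{barrier} & b + \gamma - a & \text{pass} \\ \hline
D_r     &            & \no D                          &               & 1 \\
A_{r+1} & \alpha     & \Ge{A}{i}\ \Le{A}{c-1}         & 1             & 1 \\
B_{r+1} & -\alpha    & \Ge{B}{c+1}\ \Le{B}{i}         & 1             & 1 \\
C_{r+1} & \beta      & \Ge{C}{\zeta}\ \Le{C}{c'-1}    & 1 + \zeta - z & 1, 2 \\
D_{r+1} & -\beta     & \Ge{D}{c'+1}\ \Le{D}{\zeta}    & 1 + z - \zeta & 2, 3 \\
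A_{r+2} & \alpha - 1 & \Ge{A}{i+1}\ \Le{A}{c-1}       & 1             & 3 \\
B_{r+2} & 1 - \alpha & \Ge{B}{c+1}\ \Le{B}{i+1}       & 1             & 3 \\
C_{r+2} &            & \no C                          &               & 3
\end{array}
\]
Since $|\zeta - z| \leq \frac12$, each row is a barrier for its side. By Lemma~\ref{lem:barrier}, a walker that has reached $D_r$ has reached $D_{r+2}$ three passes later.

\emph{The last pass.} The walker starts on $D_0$ or beyond. So it has reached $D_L$ after $2r + 3 + 2(L - r - 2) = 2L - 1$ passes. In the remaining pass it meets $\no D$, $\no A$ and $\Le{B}{i}$ in this order. The first meeting is beyond the track by Lemma~\ref{lem:barrier}, and so the second is beyond the link by Lemma~\ref{lem:off}. The rest of $T[0,s]$ lies in opening blocks, where no point meets $\Le{B}{i}$. This is a contradiction.
\end{proof}

\subsection{Putting it all together}
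\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The two instances are equivalent by Lemmas~\ref{lem:yes} and~\ref{lem:no}. The track has $4L+1 = O(nW)$ sides, and the star has $O(n + |F_X| + |F_Y|) = O(nW)$ spikes. One scan of the vectors lists the laps, and lists $F_X$ and $F_Y$ in decreasing order. Each vertex then takes constant time to compute, and $\ell$ is a sum of $O(nW)$ known lengths.

The coordinates of the track are multiples of $1/24$. The distances from the hub to the ends of the spikes are multiples of $1/10$, and so is $\ell$. The coordinates of the star are therefore multiples of $1/130$. After scaling $T$, $\ell$ and $d$ by $1560$, all numbers are integers of size polynomial in $nW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
We may assume $\varepsilon \leq 1$. Running the algorithm on the instance from Theorem~\ref{thm:reduction} solves 3OV in $O(n^{3-\varepsilon} W^{3-\varepsilon})$ time. By Fact~\ref{fact:seth}, this refutes SETH.
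\end{proof}

\end{document}
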